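\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\LB}{\mathrm{LB}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[The anti-self-dual index]{Commuting pairs and the index theorem on anti-self-dual orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Viaclovsky's index theorem for the anti-self-dual
deformation complex on orbifolds with singularities conjugate to ADE-type, in
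both orientations. Kawasaki's formula reduces the theorem to one sum over a
finite subgroup of $\SU(2)$, and this sum is shown to count the commuting pairs
in the group. No ALE spaces, weighted Fredholm theory, Dedekind reciprocity or
tables of $\eta$-invariants are needed.
\end{abstract}
\maketitle

\section{Introduction}

On an oriented Riemannian four-manifold $(M,g)$, the eigenspaces of the Hodge
star split the $2$-forms as $\Lambda^2=\Lambda^2_+\oplus\Lambda^2_-$. The Weyl
tensor splits accordingly into $\mathcal W^+_g$ and $\mathcal W^-_g$, and $g$ is
\emph{anti-self-dual} when $\mathcal W^+_g$ vanishes. We study the deformations
of such metrics in the presence of isolated quotient singularities.

\begin{definition}
By a \emph{Riemannian orbifold} we mean a space which is an oriented Riemannian
four-manifold outside a finite set of points. Each of these points $p$ has an
oriented chart $B^4/\Gamma_p$, where the finite group $\Gamma_p\subset\SO(4)$
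acts freely on $S^3$, and the metric lifts to a smooth metric on $B^4$. A tensor
is smooth at $p$ if its lift to $B^4$ is smooth.
\end{definition}

\subsection{Group actions}
Give $\RR^4=\CC^2$ the complex orientation, and identify $\SU(2)\subset\SO(4)$
with the unit quaternions. Up to conjugacy, its nontrivial finite subgroups are
the following.
\begin{itemize}
\item Type $A_n$, $n\ge1$: the cyclic group of order $n+1$.
\item Type $D_n$, $n\ge3$: the binary dihedral group of order $4(n-2)$.
\item Types $E_6$, $E_7$, $E_8$: the binary tetrahedral, octahedral and
icosahedral groups.
\end{itemize}
The group of type $D_3$ is cyclic of order $4$. The other groups of types $D$
and $E$ are non-abelian.

\begin{definition}
Let $\Gamma\subset\SU(2)$ be one of these groups, and suppose that
$\Gamma_p=O\Gamma O^{-1}$ with $O\in\mathrm O(4)$. We call $\Gamma_p$
\emph{orientation-preserving} or \emph{orientation-reversing conjugate} to
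$\Gamma$ according as $\det O=1$ or $\det O=-1$.
\end{definition}

\subsection{The orbifold index theorem}
The deformations of an anti-self-dual metric $g$ are governed by the elliptic
complex
\begin{equation}\label{complex}
C^\infty(T^*M)\xrightarrow{\ \mathcal K\ }C^\infty(S^2_0T^*M)
\xrightarrow{\ \mathcal D\ }C^\infty(S^2_0\Lambda^2_+).
\end{equation}
Here $S^2_0$ is the trace-free symmetric square, $\mathcal K$ is the conformal
Killing operator, and $\mathcal D$ is the linearization of $\mathcal W^+$. Write
$H^0,H^1,H^2$ for the cohomology groups and set
\[
\Ind(M,g)=\dim H^0-\dim H^1+\dim H^2 .
\]
Let $\chi$ and $\tau$ denote the topological Euler characteristic and signature.
On a closed manifold one has \cite{KK}
\begin{equation}\label{smooth}
\Ind(M,g)=\tfrac12\big(15\chi(M)+29\tau(M)\big).
\end{equation}
Our purpose is to give a simple proof of the following extension, which combines
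Theorems 1.5 and 1.6 and Remark 1.7 of \cite{V}.

\begin{theorem}[Viaclovsky]\label{main}
Let $(M,g)$ be a compact anti-self-dual orbifold, all of whose orbifold groups
are conjugate to ADE-type. Then
\begin{equation}\label{formula}
\Ind(M,g)=\tfrac12\big(15\chi(M)+29\tau(M)\big)+\sum_p N(\Gamma_p),
\end{equation}
where $p$ runs over the orbifold points and $N(\Gamma_p)$ is as follows.
\begin{enumerate}
\item If $\Gamma_p$ is orientation-preserving conjugate to type $A_n$, $D_n$ or
$E_n$, then
\[
N(\Gamma_p)=-4n.
\]
\item If $\Gamma_p$ is orientation-reversing conjugate to one of these types, then
\[
N(\Gamma_p)=
\begin{cases}
-4 & \text{for } A_1,\\
4n-10 & \text{for } A_n,\ n\ge2,\\
2 & \text{for } D_3,\\
4n-11 & \text{for } D_n,\ n\ge4,\text{ and for } E_n,\ n=6,7,8.
\end{cases}
\]
\end{enumerate}
\end{theorem}

Like the earlier proofs, ours starts from Kawasaki's index theorem \cite{Kaw}.
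The issue is how to evaluate the correction term. In \cite{V} it is read off from
Kronheimer's hyperk\"ahler ALE spaces \cite{Kro}. This requires their
infinitesimal deformations, a vanishing theorem for $H^2$, and a comparison in
weighted spaces between an ALE space and its compactification. Lock and
Viaclovsky \cite{LV1} wrote the correction term as a trigonometric sum and
evaluated it for cyclic groups by means of Dedekind sums. In \cite{LV2} they
treated the non-cyclic groups, using the cyclic case together with self-dual
quotients of weighted projective spaces. These two papers cover all finite
subgroups of $\SO(4)$ acting freely on $S^3$, which we do not attempt here.

We use the same sum as \cite[Section 2]{LV1}, but express it through the trace $x$
of an element of $\SU(2)$. In the orientation-preserving case the summand is then
$4-48/(2-x)$. Proposition~\ref{count} evaluates the sum of $1/(2-x)$ for all
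groups at once, and gives
\begin{equation}\label{classes}
N(\Gamma)=-4\cdot\#\{\text{nontrivial conjugacy classes of }\Gamma\}.
\end{equation}
The summands for the two orientations add up to a quadratic polynomial in $x$,
so the other case follows from orthogonality of characters. The idea of adding
the two orientations comes from \cite{V}, where it is carried out on
$S^4/\Gamma$.

The value of the sum in Proposition~\ref{count} is known. It is equivalent to
the values of $\eta(S^3/\Gamma)$ recorded in \cite{Nak}, and it occurs in the
orbifold Riemann--Roch formula, where it has been computed for each type; see
\cite{LR} and the references there. Counting conjugacy classes by commuting pairs
is classical \cite{Rus}, and reduction to cyclic subgroups is a familiar device
for spherical space forms \cite{Dow}. What we add is the direct comparison of the
sum with the number of commuting pairs, which we have not seen elsewhere, and the
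resulting proof of Theorem~\ref{main}.

\subsection{LeBrun negative mass metrics}
LeBrun \cite{LeB} constructed a scalar-flat K\"ahler ALE metric on the total
space of $\mathcal O(-n)\to\CP^1$, whose group at infinity is $\ZZ/n\ZZ$ acting
on $\CC^2$ by scalars. Adding a point at infinity yields a compact anti-self-dual
orbifold $(\widehat{\mathcal O(-n)},\hat g_{\LB})$. For completeness we include
the application of the index theorem made in \cite{V}.

\begin{corollary}[Viaclovsky]\label{lebrun}
The index of $(\widehat{\mathcal O(-n)},\hat g_{\LB})$ is $12-4n$. For $n\ge4$,
the anti-self-dual conformal classes near $\hat g_{\LB}$ form a moduli space of
dimension at least $4n-12$.
\end{corollary}

This moduli space has since been described in detail by Honda \cite{Hon}.

\section{Finite subgroups of $\SU(2)$}\label{groups}

For $\gamma\in\SU(2)$, let $x(\gamma)$ be its trace on $\CC^2$. This is a real
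number, equal to $2$ only when $\gamma=1$. Let $k(\Gamma)$ be the number of
conjugacy classes of a finite group $\Gamma$.

\begin{proposition}\label{count}
Every finite subgroup $\Gamma\subset\SU(2)$ satisfies
\begin{equation}\label{sum}
1+\sum_{\gamma\in\Gamma\setminus\{1\}}\frac{12}{2-x(\gamma)}
=\#\{(a,b)\in\Gamma\times\Gamma: ab=ba\}=k(\Gamma)\,|\Gamma|.
\end{equation}
\end{proposition}

\begin{proof}
The size of the conjugacy class of $a$ times the order of its centralizer is
$|\Gamma|$. This gives the second equality, and it remains to prove the first.

Suppose that $\Gamma$ is cyclic of order $m$. There are $m^2$ commuting pairs,
and the numbers $2-x(\gamma)$ with $\gamma\ne1$ are $4\sin^2(\pi j/m)$,
$0<j<m$. The expansion $\pi^2/\sin^2(\pi s)=\sum_{l\in\ZZ}(s+l)^{-2}$ gives the
classical identity
\[
\sum_{j=1}^{m-1}\frac{3}{\sin^2(\pi j/m)}
=\frac{3m^2}{\pi^2}\sum_{l\in\ZZ\setminus m\ZZ}\frac1{l^2}
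=m^2\Big(1-\frac1{m^2}\Big)=m^2-1,
\]
which settles this case.

Now let $\Gamma$ be arbitrary. Two commuting elements of $\Gamma$ can be
diagonalized simultaneously, so they generate a finite subgroup of a circle,
which is cyclic. Regard the term $1$ in \eqref{sum} as the term belonging to
$\gamma=1$, and sort both the elements $\gamma$ and the commuting pairs $(a,b)$
by the cyclic subgroup that they generate. The first expression in \eqref{sum}
minus the second then takes the form
\begin{equation}\label{sorted}
\sum_{C\subset\Gamma,\ C\text{ cyclic}}d(C),
\end{equation}
where $d(C)$ is the sum of the terms belonging to the generators of $C$, minus
the number of ordered pairs generating $C$. The number $d(C)$ depends only on
$C$, and not on $\Gamma$. We have shown that \eqref{sorted} vanishes whenever
$\Gamma$ is cyclic. By induction on $|C|$, it follows that $d(C)=0$ for every
finite cyclic $C\subset\SU(2)$. Hence \eqref{sorted} vanishes for every $\Gamma$.
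\end{proof}

The list of types enters only through the following standard facts.

\begin{proposition}\label{types}
If $\Gamma$ is of type $A_n$, $D_n$ or $E_n$, then $k(\Gamma)=n+1$,
$\sum_{\gamma\in\Gamma}x(\gamma)=0$, and
\[
c(\Gamma):=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}x(\gamma)^2=
\begin{cases}
4&\text{for }A_1,\\
2&\text{for }A_n,\ n\ge2,\text{ and for }D_3,\\
1&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
The average of $x$ is the dimension of the fixed subspace of $\CC^2$, which is
zero. The average of $x^2$ is the sum of the squared multiplicities of the
irreducible summands of $\CC^2$. If $\Gamma$ is non-abelian, then $\CC^2$ is
irreducible. If $\Gamma$ is cyclic, then $\CC^2$ is the sum of a faithful
character and its inverse, and these coincide exactly when $|\Gamma|=2$.

For $A_n$ and $D_3$ we have $k(\Gamma)=|\Gamma|=n+1$. In the other cases $\Gamma$
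is the full preimage of a rotation group of $S^2$ with three orbits of poles.
Their stabilizers have orders $(m_1,m_2,m_3)=(2,2,n-2)$ for $D_n$ and $(2,3,n-3)$
for $E_n$. An element of $\Gamma\setminus\{\pm1\}$ is uniquely of the form
$\cos(\pi j/m)+u\sin(\pi j/m)$, where the imaginary unit quaternion $u$ is a pole
with stabilizer of order $m$, and $0<j<m$. Conjugation rotates $u$ and leaves $j$
unchanged. Therefore $k(\Gamma)=2+\sum_i(m_i-1)=n+1$.
\end{proof}

\section{The correction term}\label{correction}

For isolated singularities, Kawasaki's theorem reads as follows; compare
\cite[Section 2]{LV1}. All bundles are complexified.

\begin{theorem}[Kawasaki \cite{Kaw}]\label{kawasaki}
The index of an elliptic complex $E=(E^i)$ on a compact Riemannian orbifold $M$ is
\[
\int_M\alpha_E+\sum_p\frac1{|\Gamma_p|}\sum_{\gamma\in\Gamma_p\setminus\{1\}}
\frac{\sum_i(-1)^i\tr(\gamma\,|\,E^i_p)}{\det(1-\gamma\,|\,\RR^4)}.
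\]
Here $\alpha_E$ is the Atiyah--Singer characteristic form, given by the same
expression as on a manifold, and $E^i_p$ is the fiber over the origin in the
chart at $p$.
\end{theorem}

We apply this to three complexes. The first is \eqref{complex}. Its two operators
have different orders, but composing $\mathcal D$ with the invertible operator
$(1+\nabla^*\nabla)^{-1/2}$ makes the orders equal without changing the index or
the symbol class. The second is the de Rham complex, which has index $\chi(M)$
and numerator $\det(1-\gamma)$. The third is the signature complex, which has
index $\tau(M)$ and numerator $\tr(\gamma|\Lambda^2_+)-\tr(\gamma|\Lambda^2_-)$,
since the forms of other degrees cancel.

The three symbols are associated with the oriented frame bundle, so the three
integrands are universal linear combinations of the Euler form $e$ and the
Pontryagin form $p_1$ \cite[Section 2]{AS}. The last two are $e$ and $p_1/3$. The
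first is $\frac{15}2e+\frac{29}2\cdot\frac{p_1}3$, because \eqref{smooth} on
$S^4$ and $\overline{\CP}{}^2$ fixes both coefficients. The integrals therefore
cancel in $\Ind-\frac{15}2\chi-\frac{29}2\tau$. Thus \eqref{formula} holds with
\begin{equation}\label{N}
N(\Gamma_p)=\frac1{|\Gamma_p|}\sum_{\gamma\in\Gamma_p\setminus\{1\}}\nu(\gamma),
\end{equation}
where, writing $[V]$ for the trace of $\gamma$ on $V$ and $T^*$ for $(\RR^4)^*$,
\begin{equation}\label{nu}
\nu(\gamma)=\frac{[T^*]-[S^2_0T^*]+[S^2_0\Lambda^2_+]}{\det(1-\gamma)}
-\frac{15}2-\frac{29}2\cdot\frac{[\Lambda^2_+]-[\Lambda^2_-]}{\det(1-\gamma)}.
\end{equation}
The function $\nu$ is invariant under conjugation in $\SO(4)$.

\begin{proposition}\label{local}
Let $\gamma\in\SU(2)\setminus\{1\}$ have trace $x$, and let
$\tilde\gamma=O\gamma O^{-1}$, where $O\in\mathrm O(4)$ reverses orientation. Then
\[
\nu(\gamma)=4-\frac{48}{2-x},\qquad
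\nu(\gamma)+\nu(\tilde\gamma)=x^2+4x-12.
\]
\end{proposition}

\begin{proof}
Write $x=\lambda+\lambda^{-1}$. The eigenvalues of $\gamma$ on $T^*$ are
$\lambda,\lambda,\lambda^{-1},\lambda^{-1}$, so
\[
\det(1-\gamma)=\det(1-\tilde\gamma)=(2-x)^2,
\]
and the eigenvalues on $\Lambda^2$ are $\lambda^{\pm2},1,1,1,1$. The space
$\Lambda^2_+$ is spanned by the K\"ahler form and the real and imaginary parts of
$dz_1\wedge dz_2$, all of which $\gamma$ fixes. So $\gamma$ has eigenvalues
$\lambda^{\pm2},1$ on $\Lambda^2_-$, and $\lambda^{\pm4},\lambda^{\pm2},1$ on
$S^2_0\Lambda^2_-$. Since $S^2_0T^*\cong\Lambda^2_+\otimes\Lambda^2_-$, and since
$O$ interchanges $\Lambda^2_+$ and $\Lambda^2_-$, the traces are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 & T^* & \Lambda^2_+ & \Lambda^2_- & S^2_0T^* & S^2_0\Lambda^2_+\\ \hline
\gamma & 2x & 3 & x^2-1 & 3x^2-3 & 5\\
\tilde\gamma & 2x & x^2-1 & 3 & 3x^2-3 & x^4-3x^2+1.
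\end{array}
\]
For $\gamma$, the two numerators in \eqref{nu} are $8+2x-3x^2=(2-x)(4+3x)$ and
$4-x^2=(2-x)(2+x)$. Hence
\[
\nu(\gamma)=\frac{4+3x}{2-x}-\frac{15}2-\frac{29}2\cdot\frac{2+x}{2-x}
=4-\frac{48}{2-x}.
\]
In $\nu(\gamma)+\nu(\tilde\gamma)$ the signature terms cancel, and the other two
numerators add up to
\[
x^4-9x^2+4x+12=(2-x)^2(x^2+4x+3).
\]
Thus $\nu(\gamma)+\nu(\tilde\gamma)=(x^2+4x+3)-15$.
\end{proof}

\section{Completion of proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma\subset\SU(2)$ be of type $A_n$, $D_n$ or $E_n$. By \eqref{N} and
Propositions \ref{local}, \ref{count} and \ref{types},
\[
N(\Gamma)=\frac{4(|\Gamma|-1)-4\big(k(\Gamma)|\Gamma|-1\big)}{|\Gamma|}
=4-4k(\Gamma)=-4n.
\]
This proves \eqref{classes} and part (1).

Let $\tilde\Gamma$ be orientation-reversing conjugate to $\Gamma$. The polynomial
$x^2+4x-12$ vanishes at $x=2$, so we may include the identity when summing it
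over $\Gamma$. Propositions \ref{local} and \ref{types} then give
\[
N(\Gamma)+N(\tilde\Gamma)
=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\big(x(\gamma)^2+4x(\gamma)-12\big)
=c(\Gamma)-12.
\]
Hence $N(\tilde\Gamma)=4n+c(\Gamma)-12$. This equals $-4$ for $A_1$, $4n-10$ for
$A_n$ with $n\ge2$, $2$ for $D_3$, and $4n-11$ for the remaining types, which is
part (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{lebrun}]
We follow the deduction in \cite{V}. The compactification has $\chi=3$ and
$\tau=-1$, and it is smooth if $n=1$. For $n\ge2$, an oriented chart at the added
point is obtained by composing inversion with $(z_1,z_2)\mapsto(z_1,\bar z_2)$,
since both maps reverse orientation. In this chart the scalar action of
$\ZZ/n\ZZ$ becomes the action of type $A_{n-1}$. So for every $n\ge1$ the index is
\[
\tfrac12(45-29)-4(n-1)=12-4n.
\]

The statement about moduli uses two further published results, neither of which
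was needed for the index. First, $H^2=0$ on the conformal compactification of a
scalar-flat K\"ahler ALE surface \cite[Theorem 4.2]{LM}; for these particular
metrics see also \cite[Proposition 2.1]{Hon}. Second, when $H^2=0$ the moduli
space is locally the quotient of $H^1$ by the conformal automorphism group, whose
Lie algebra is $H^0$; see \cite{KK}, and \cite[Section 1]{LV1} for orbifolds. Its
dimension is therefore at least $\dim H^1-\dim H^0=4n-12$.
\end{proof}

\begin{remark}
The compactification of a hyperk\"ahler ALE space of type $A_n$, $D_n$ or $E_n$
has $\chi=n+2$, $\tau=-n$ and orbifold group $\tilde\Gamma$. By
Theorem~\ref{main} its index is $3+c(\Gamma)-3n$. This recovers
\cite[Theorem 2.2]{V}, the analytic result on which the original proof rests.
\end{remark}

\begin{thebibliography}{Dow09}

\bibitem[AS68]{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic
operators. III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

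\bibitem[Dow09]{Dow} J.~S. Dowker, \emph{Group theory aspects of spectral problems
on spherical factors}, arXiv:0907.1309.

\bibitem[Hon13]{Hon} N.~Honda, \emph{Deformation of LeBrun's ALE metrics with
negative mass}, Comm. Math. Phys. \textbf{322} (2013), 127--148; arXiv:1204.4857.

\bibitem[Kaw81]{Kaw} T.~Kawasaki, \emph{The index of elliptic operators over
$V$-manifolds}, Nagoya Math. J. \textbf{84} (1981), 135--157.

\bibitem[KK92]{KK} A.~D. King and D.~Kotschick, \emph{The deformation theory of
anti-self-dual conformal structures}, Math. Ann. \textbf{294} (1992), 591--609.

\bibitem[Kro89]{Kro} P.~B. Kronheimer, \emph{The construction of ALE spaces as
hyper-K\"ahler quotients}, J. Differential Geom. \textbf{29} (1989), 665--683.

\bibitem[LeB88]{LeB} C.~LeBrun, \emph{Counter-examples to the generalized positive
action conjecture}, Comm. Math. Phys. \textbf{118} (1988), 591--596.

\bibitem[LM08]{LM} C.~LeBrun and B.~Maskit, \emph{On optimal 4-dimensional
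metrics}, J. Geom. Anal. \textbf{18} (2008), 537--564; arXiv:0711.1668.

\bibitem[LR21]{LR} B.~Lim and F.~Rota, \emph{Riemann--Roch coefficients for
Kleinian orbisurfaces}, arXiv:2103.10767.

\bibitem[LV15]{LV1} M.~T. Lock and J.~A. Viaclovsky, \emph{Anti-self-dual orbifolds
with cyclic quotient singularities}, J. Eur. Math. Soc. \textbf{17} (2015),
2805--2841; arXiv:1205.4059.

\bibitem[LV16]{LV2} M.~T. Lock and J.~A. Viaclovsky, \emph{Quotient singularities,
eta invariants, and self-dual metrics}, Geom. Topol. \textbf{20} (2016),
1773--1806; arXiv:1501.03234.

\bibitem[Nak90]{Nak} H.~Nakajima, \emph{Self-duality of ALE Ricci-flat 4-manifolds
and positive mass theorem}, Recent topics in differential and analytic geometry,
Academic Press, Boston, 1990, 385--396.

\bibitem[Rus79]{Rus} D.~J. Rusin, \emph{What is the probability that two elements
of a finite group commute?}, Pacific J. Math. \textbf{82} (1979), 237--247.

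\bibitem[Via13]{V} J.~A. Viaclovsky, \emph{An index theorem on anti-self-dual
orbifolds}, Int. Math. Res. Not. IMRN (2013), no.~17, 3911--3930. Numbering
follows arXiv:1202.0578.

\end{thebibliography}
\end{document}
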